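\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{rmk}{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fpf}{\mathsf{FPF}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\iS}{\hat{\mathfrak{S}}}
\newcommand{\iR}{\hat{\mathcal{R}}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\ID}{\mathcal{ID}}
\newcommand{\FD}{\mathcal{FD}}
\newcommand{\word}{\mathsf{word}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title{Involution pipe dreams from a perfect shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamaker, Marberg, and Pawlowski expressed involution Schubert polynomials as sums, over involution pipe dreams, of products of binomials $x_i+x_j$. We show that this formula is an instance of Newton interpolation. The polynomials are easy to evaluate at $(x_1,-x_1,x_2,-x_2,\dots)$, and undoing the shuffle in this sequence produces the pipe dreams together with their weights. The argument treats the orthogonal and symplectic cases at once, and needs nothing from Schubert calculus beyond the divided difference recurrence.
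\end{abstract}

\section{Introduction}

The \emph{involution Schubert polynomials} $\iS_y$ and $\iS^\fpf_z$ of Wyser and Yong \cite{WY} represent, up to powers of two, the orbit closures of the orthogonal and symplectic groups on the flag variety. The main theorem of Hamaker, Marberg, and Pawlowski's paper \cite{HMP} is a pipe dream formula for these polynomials. This note gives a short, self-contained proof of that formula. In it, each weight $x_i+x_j$ arises as the difference $x_i-(-x_j)$ of two coordinates that change places.

\subsection{Two kinds of pipe dreams}

Fix $n\geq 1$ and let $\Delta=\{(i,j)\in\ZZ_{>0}^2: i+j\leq n\}$, drawn in matrix coordinates. Given $E\subseteq\Delta$, place a crossing tile in each cell of $E$. In the other cells of $\Delta$, place two elbows, joining the left side to the top and the bottom to the right. The cells with $i+j=n+1$ receive only the first elbow. The tiles join up into $n$ pipes. We call $E$ a \emph{reduced pipe dream} for $w\in S_n$, and write $E\in\PD(w)$, if no two pipes cross twice and the pipe entering row $i$ from the left exits at the top of column $w(i)$, for all $i$.

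Write $c^T$ for the transpose of a cell $c$. A reduced pipe dream $E$ is \emph{symmetric} if $E=E^T$. It is \emph{almost-symmetric} if the following hold for all $c\in E$:
\begin{itemize}
\item If $c$ is above the main diagonal, then $c^T\in E$.
\item If $c$ is below the main diagonal and $c^T\notin E$, then the same two pipes pass through $c$ and $c^T$.
\end{itemize}
Throughout, $y\in S_n$ is an involution and $z\in S_n$ is a fixed-point-free involution, so $n$ is even whenever $z$ is mentioned. Let $L=\{(i,j)\in\Delta:i\geq j\}$ and $L^{\neq}=\{(i,j)\in\Delta:i>j\}$.

\begin{defn}[\cite{HMP}]
The \emph{involution pipe dreams} for $y$ and the \emph{fpf-involution pipe dreams} for $z$ are the elements of
\begin{align*}
\ID(y)&=\{E\cap L: E\in\PD(y)\text{ is almost-symmetric}\},\\
\FD(z)&=\{E\cap L^{\neq}: E\in\PD(z)\text{ is symmetric}\}.
\end{align*}
\end{defn}

The polynomials in the next statement are defined in Section~\ref{poly-sect}.

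\begin{thm}[{\cite[Thm.~1.5]{HMP}}]\label{main-thm}
For all $y$ and $z$ as above,
\[
\iS_y=\sum_{D\in\ID(y)}\ \prod_{(i,j)\in D}2^{-\delta_{ij}}(x_i+x_j)
\qquad\text{and}\qquad
\iS^\fpf_z=\sum_{D\in\FD(z)}\ \prod_{(i,j)\in D}(x_i+x_j).
\]
\end{thm}

\subsection{Three routes to the formula}

The proof in \cite{HMP} is a downward induction modeled on Knutson's \cite{Knutson}. It starts from Wyser and Yong's product formula for the longest permutation, and uses the transition equations of \cite{HMP3}, the Bruhat order on involutions, and a theory of dominant components.

The shortest earlier proof that we know is due to Marberg and Pawlowski \cite[\S4]{MP}, and also covers a $K$-theoretic extension. They let the id-Coxeter algebra act on two modules spanned by involutions, and apply to a generator of each module the product that generates the Grothendieck polynomials. They then rearrange this product into a triangular one using Fomin and Stanley's commutation lemma \cite[Lem.~4.1]{FS}, a consequence of the Yang--Baxter equation. In the symplectic case there is also a Gr\"obner degeneration underlying the formula \cite{MP2}. The recent bumpless analogues in \cite{HW,MMY} are proved with transition equations.

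Our route is to move the point at which the polynomial is evaluated. Exchanging two adjacent coordinates changes the value of any polynomial by a multiple of a divided difference. We apply this rule while sorting
\[
(x_1,-x_1,x_2,-x_2,\dots,x_n,-x_n)\quad\text{into}\quad(x_1,\dots,x_n,-x_1,\dots,-x_n).
\]
There is one exchange for each pair $i>j$, and together they yield the triangular product directly. What remains is the value at the starting point, which we find by sliding the pairs $(x_i,-x_i)$ to the right until the polynomial no longer depends on them. We therefore need no modules, no Yang--Baxter equation, and no generating function or pipe dream formula for ordinary Schubert polynomials.

\begin{ex}
For $y=1432$ one has $\iS_y=(x_1+x_2)(x_1+x_2+x_3)$. As the sorting proceeds, the first three coordinates are $(x_1,-x_1,x_2)$, then $(x_1,x_2,-x_1)$, then $(x_1,x_2,x_3)$. The value of $\iS_y$ starts at $0$, increases by $x_2(x_1+x_2)$, and then increases by $(x_1+x_2)(x_1+x_3)$. These increments are the weights of the two elements $\{(2,2),(2,1)\}$ and $\{(2,1),(3,1)\}$ of $\ID(y)$.
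\end{ex}

\begin{rmk}
Expanding a permutation of the variables in divided differences is an old idea; see Lascoux, Leclerc, and Thibon \cite{LLT} and Billey \cite{Billey}. Buch and Rim\'anyi \cite{BR} deduced the ordinary pipe dream formula from a specialization formula of this kind, and Fan and Guo \cite{FG} reproved the latter using only divided differences. Nadeau, Spink, and Tewari \cite{NST} obtain ordinary pipe dreams by moving a zero through the variables. With \cite{MP} we share the final triangular product and the use of relations among the first letters of involution words. The new ingredients here are the choice of starting point, the evaluation there, and the unshuffle.
\end{rmk}

Sections~\ref{prelim-sect} and \ref{read-sect} translate the definitions into statements about words. This material is known, and we prove it for completeness. The new argument is Section~\ref{proof-sect}. Section~\ref{future-sect} poses an open problem.

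\section{Schubert polynomials and involution words}\label{prelim-sect}

In this section we define the polynomials in Theorem~\ref{main-thm} and record two elementary lemmas about the associated words.

\subsection{Involution Schubert polynomials}\label{poly-sect}

Let $s_k=(k,k+1)$ and let $\ell$ be the length function on $S_n$. Call $k$ an \emph{ascent} of $w$ if $w(k)<w(k+1)$. The \emph{divided difference operators} on $\QQ[x_1,x_2,\dots]$ are $\partial_kf=(f-s_kf)/(x_k-x_{k+1})$. They satisfy $\partial_k^2=0$, and $\partial_j\partial_k=\partial_k\partial_j$ for $|j-k|\geq2$. For a word $a=a_1\cdots a_l$, set $\partial_a=\partial_{a_1}\cdots\partial_{a_l}$.

We use only the following standard facts about Schubert polynomials \cite[Chpt.~IV]{Macdonald}. For $w\in S_n$, the polynomial $\fkS_w\in\ZZ[x_1,\dots,x_{n-1}]$ is homogeneous of degree $\ell(w)$, with $\fkS_1=1$. If $k\geq n$ or $k$ is an ascent of $w$ then $\partial_k\fkS_w=0$, and otherwise $\partial_k\fkS_w=\fkS_{ws_k}$. Consequently
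\begin{equation}\label{dual-eq}
(\partial_a\fkS_w)(0)=\begin{cases}1&\text{if $a$ is a reduced word for $w$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

The \emph{Demazure product} $\circ$ is the associative product on $S_n$ for which $w\circ s_k$ is the longer of $w$ and $ws_k$, and $s_k\circ w$ is the longer of $w$ and $s_kw$. Let $1^\fpf=s_1s_3\cdots s_{n-1}$ when $n$ is even.

\begin{defn}
Let $\mathcal A(y)$ and $\mathcal A^\fpf(z)$ be the sets of shortest $w\in S_n$ satisfying $w^{-1}\circ w=y$ and $w^{-1}1^\fpf w=z$, respectively. Then
\[
\iS_y=\sum_{w\in\mathcal A(y)}\fkS_w\qquad\text{and}\qquad\iS_z^\fpf=\sum_{w\in\mathcal A^\fpf(z)}\fkS_w.
\]
\end{defn}

Let $\iR(y)$ and $\iR^\fpf(z)$ be the sets of reduced words of the permutations in these two sums. Equivalently, they consist of the shortest words $a_1\cdots a_l$ with letters in $\{1,\dots,n-1\}$ such that
\begin{equation}\label{words-eq}
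y=s_{a_l}\circ\cdots\circ s_{a_1}\circ s_{a_1}\circ\cdots\circ s_{a_l}
\qquad\text{and}\qquad
z=s_{a_l}\cdots s_{a_1}1^\fpf s_{a_1}\cdots s_{a_l},
\end{equation}
respectively.

\subsection{Involution words}

The lemmas below are standard; see \cite{HMP2,Hultman,RS}. For an involution $v$, define $v*s_k$ to be $vs_k$ if $v$ commutes with $s_k$, and $s_kvs_k$ otherwise. This is again an involution, and
\begin{equation}\label{length-eq}
\ell(v*s_k)-\ell(v)=\begin{cases}\pm1&\text{if }vs_k=s_kv,\\ \pm2&\text{otherwise,}\end{cases}
\end{equation}
with a plus sign exactly when $k$ is an ascent of $v$. Indeed, $\ell(s_kv)=\ell(vs_k)$, and in the second case $\{v(k),v(k+1)\}\neq\{k,k+1\}$, so $k$ is an ascent of $s_kv$ if and only if it is an ascent of $v$.

\begin{lem}\label{word-lem}
Let $a=a_1\cdots a_l$ be a word with letters in $\{1,\dots,n-1\}$.
\begin{enumerate}
\item[(a)] Set $v_0=1$ and $v_r=v_{r-1}*s_{a_r}$. Then $a\in\iR(y)$ if and only if $v_l=y$ and each $a_r$ is an ascent of $v_{r-1}$.
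\item[(b)] One has $a\in\iR^\fpf(z)$ if and only if $a_l\cdots a_1\,13\cdots(n-1)\,a_1\cdots a_l$ is a reduced word for $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{length-eq}, the product $s_k\circ v\circ s_k$ is $v*s_k$ if $k$ is an ascent of $v$, and is $v$ otherwise. So a shortest word in \eqref{words-eq} uses only ascents. Each ascent increases by $2$ the sum of the length and the number of $2$-cycles. Hence all words that reach $y$ using only ascents have the same length, and all are shortest.

(b) Any word for $z$ in \eqref{words-eq} has $\ell(z)\leq n/2+2l$, so it suffices to find one attaining equality. If $z=1^\fpf$, take the empty word. Otherwise there is a largest $k$ with $z(k)>k+1$, and $z(k+1)\leq k+2\leq z(k)$. Then $\ell(s_kzs_k)=\ell(z)-2$ by \eqref{length-eq}, and we finish by induction.
\end{proof}

\begin{lem}\label{initial-lem}
The set $\iR(y)$ is closed under exchanging the first two letters of a word. If $k$ is odd, then no word in $\iR^\fpf(z)$ begins with $k$, and $\iR^\fpf(z)$ is closed under exchanging the prefixes $(k+1)\,k$ and $(k+1)(k+2)$.
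\end{lem}

\begin{proof}
We use \eqref{words-eq}. The product $s_k\circ s_j\circ s_j\circ s_k$ is the longest element of the group generated by $s_j$ and $s_k$, so is symmetric in $j$ and $k$. For odd $k<n$, the element $s_k$ commutes with $1^\fpf$, so an initial $k$ could be deleted. If $k+1<n$, then $k+3\leq n$, and conjugating by $s_{k+1}$ and then by either $s_k$ or $s_{k+2}$ turns the cycles $(k,k+1)(k+2,k+3)$ of $1^\fpf$ into $(k,k+3)(k+1,k+2)$.
\end{proof}

\section{Reading pipe dreams}\label{read-sect}

Here we describe $\ID(y)$ and $\FD(z)$ in terms of words. The reading order and the doubling construction come from \cite[\S3]{HMP}.

Give the cell $(i,j)$ the \emph{label} $i+j-1$. Order $\Delta$ by increasing $i-j$. Within a diagonal, go from bottom to top if $i<j$ and from top to bottom if $i\geq j$, so that transposition reverses the order of the off-diagonal cells. Let $\word(E)$ list the labels of $E\subseteq\Delta$ in this order.

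When $E=\varnothing$, the pipes are $n$ disjoint zigzag tracks running northeast, and each visits its cells in the reverse of our order. Tracks $k$ and $k+1$ meet in the cells labeled $k$, and a crossing in such a cell makes the pipes on these tracks trade places. So the diagram of any $E$ is the usual wiring diagram of $\word(E)$, and $E\in\PD(w)$ if and only if $\word(E)$ is a reduced word for $w$.

\begin{prop}\label{read-prop}
Let $D\subseteq L$. Then $D\in\ID(y)$ if and only if $\word(D)\in\iR(y)$, and $D\in\FD(z)$ if and only if $\word(D)\in\iR^\fpf(z)$.
\end{prop}

\begin{proof}
List the cells of $D$ in order as $c_1,\dots,c_l$, with labels $a_1,\dots,a_l$. Any almost-symmetric $E$ with $E\cap L=D$ arises from $D$ by \emph{doubling} some off-diagonal cells $c_r$, that is, by adding $c_r^T$. For any set $E$ formed in this way, let $v_r$ be the permutation spelled by the word of $E\cap\{c_1,c_1^T,\dots,c_r,c_r^T\}$. Then $v_r=s_{a_r}v_{r-1}s_{a_r}$ if $c_r$ is doubled, and $v_r=v_{r-1}s_{a_r}$ if not.

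If $c_r$ is off the diagonal, its two pipes leave it on tracks $a_r$ and $a_r+1$, and the crossings between $c_r$ and $c_r^T$ permute the tracks by $v_{r-1}$. So these pipes meet again at $c_r^T$ exactly when $v_{r-1}$ commutes with $s_{a_r}$. If they do, then $c_r$ cannot be doubled in a reduced pipe dream. If they do not, then almost-symmetry says that $c_r$ is doubled. If $c_r$ is on the diagonal, then $a_1,\dots,a_r$ are all odd, so $v_{r-1}$ commutes with $s_{a_r}$. Thus a reduced $E$ is almost-symmetric if and only if it obeys this rule:
\[
\text{$c_r$ is doubled exactly when $v_{r-1}$ does not commute with $s_{a_r}$.}
\]
The rule determines a unique $E$ from $D$, and for this set $v_r=v_{r-1}*s_{a_r}$. By \eqref{length-eq}, $\word(E)$ is a reduced word for $y$ if and only if $v_l=y$ and each $a_r$ is an ascent of $v_{r-1}$. The first claim now follows from Lemma~\ref{word-lem}(a).

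If $D$ meets the main diagonal, then $D\notin\FD(z)$, and $\word(D)\notin\iR^\fpf(z)$ because its first letter is odd. Otherwise, the symmetric sets $E$ with $E\cap L^{\neq}=D$ have words $a_l\cdots a_1\,d\,a_1\cdots a_l$, where $d$ runs over the subwords of $13\cdots(n-1)$. Such a word spells a conjugate of the permutation spelled by $d$, which has a fixed point unless $d=13\cdots(n-1)$. The second claim now follows from Lemma~\ref{word-lem}(b).
\end{proof}

\section{Pipe dreams and interpolation}\label{proof-sect}

We now prove both halves of Theorem~\ref{main-thm} together. Let $(F,\mathcal W)$ be either $(\iS_y,\iR(y))$ or $(\iS^\fpf_z,\iR^\fpf(z))$. By \eqref{dual-eq},
\begin{equation}\label{coeff-eq}
(\partial_aF)(0)=\begin{cases}1&\text{if }a\in\mathcal W,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Exchanging coordinates}

Let $V$ be the $\QQ$-span of the polynomials $\partial_aF$, over all words $a$. This space is preserved by every $\partial_k$. It lies in the span of $\{\fkS_w:w\in S_n\}$, so its elements involve only $x_1,\dots,x_{n-1}$. For $t\in\QQ$, define an operator on $V$ by
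\[
h_k(t)=1+t\partial_k.
\]
It has inverse $h_k(-t)$, commutes with $h_j(t')$ when $|j-k|\geq2$, and is the identity when $k\geq n$.

Write $\ev{p_1,\dots,p_m}:V\to\QQ$ for evaluation at the point $(p_1,\dots,p_m,0,0,\dots)$. In particular $\ev0$ takes the constant term. The definition of $\partial_k$ says that $s_kf=f+(x_{k+1}-x_k)\partial_kf$. Evaluating at a point with $x_k=q$ and $x_{k+1}=p$ gives the \emph{exchange rule}
\begin{equation}\label{swap-eq}
\ev{\dots,p,q,\dots}=\ev{\dots,q,p,\dots}\,h_k(p-q),
\end{equation}
where the displayed entries are in positions $k$ and $k+1$.

The next lemma is the only place where the two cases are treated separately.

\begin{lem}\label{reverse-lem}
Let $t\in\QQ$ and abbreviate $h_j=h_j(t)$. If $k$ is odd, then
\[
\ev0\,h_kh_{k+1}h_{k+2}=\ev0\,h_{k+2}h_{k+1}h_k.
\]
\end{lem}

\begin{proof}
By \eqref{coeff-eq}, each statement in Lemma~\ref{initial-lem} is an identity of functionals on $V$. For $F=\iS_y$ it reads $\ev0\partial_i\partial_j=\ev0\partial_j\partial_i$, so
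\[
\ev0h_kh_{k+1}h_{k+2}=\ev0h_{k+1}h_kh_{k+2}=\ev0h_{k+1}h_{k+2}h_k=\ev0h_{k+2}h_{k+1}h_k.
\]
For $F=\iS_z^\fpf$ we get $\ev0\partial_k=\ev0\partial_{k+2}=0$ and $\ev0\partial_{k+1}\partial_k=\ev0\partial_{k+1}\partial_{k+2}$, so both sides equal $\ev0(1+t\partial_{k+1}+t^2\partial_{k+1}\partial_k)$.
\end{proof}

\subsection{The shuffled point}

\begin{prop}\label{point-prop}
For all $m\geq1$ and $t_1,\dots,t_m\in\QQ$,
\[
\ev{t_1,-t_1,t_2,-t_2,\dots,t_m,-t_m}=\ev0\,h_1(t_1)h_3(t_2)\cdots h_{2m-1}(t_m).
\]
\end{prop}

\begin{proof}
Call $(t_1,\dots,t_m)$ \emph{good} if this identity holds. Any sequence that begins with $n$ zeros is good, since both sides are then $\ev0$. Trailing zeros affect neither side. So it is enough to show that if $(\dots,0,t,\dots)$ is good, then so is $(\dots,t,0,\dots)$.

Say the displayed entries are in places $r$ and $r+1$. Put $k=2r-1$ and $h_j=h_j(t)$. Let $H$ be the product of the factors $h_{2i-1}(t_i)$ with $i\notin\{r,r+1\}$. It commutes with $h_k$, $h_{k+1}$, and $h_{k+2}$. We use \eqref{swap-eq} twice in each of the first two steps below, then the hypothesis, then Lemma~\ref{reverse-lem}:
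\begin{align*}
\ev{\dots,t,-t,0,0,\dots}\,h_{k+1}h_{k+2}
&=\ev{\dots,t,0,0,-t,\dots}\\
&=\ev{\dots,0,0,t,-t,\dots}\,h_{k+1}h_k\\
&=\ev0\,h_{k+2}h_{k+1}h_kH\\
&=\ev0\,h_kH\,h_{k+1}h_{k+2}.
\end{align*}
Cancelling the invertible operator $h_{k+1}h_{k+2}$ shows that $(\dots,t,0,\dots)$ is good.
\end{proof}

\subsection{Undoing the shuffle}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Fix $t_1,\dots,t_n\in\QQ$ and start from $(t_1,-t_1,\dots,t_n,-t_n)$. In round $d=1,\dots,n-1$, exchange $-t_j$ with $t_{j+d}$ for $j=1,\dots,n-d$. Put $i=j+d$. In each of the $d-1$ earlier rounds, $-t_j$ has moved one step right from position $2j$, and $t_i$ has moved one step left from position $2i-1$. They are therefore adjacent, in positions $i+j-1$ and $i+j$. By \eqref{swap-eq}, exchanging them multiplies the evaluation functional on the right by $h_{i+j-1}(t_i+t_j)$.

After the last round the sequence begins with $t_1,\dots,t_n$, and its later entries have no effect on $V$. The factors with $i+j>n$ are the identity. Proposition~\ref{point-prop} supplies a factor $h_{2i-1}(t_i)$ for each diagonal cell $(i,i)$, so
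\begin{equation}\label{triangle-eq}
\ev{t_1,\dots,t_n}=\ev0\prod_{(i,j)\in L}h_{i+j-1}\bigl(2^{-\delta_{ij}}(t_i+t_j)\bigr),
\end{equation}
with the factors in the order of Section~\ref{read-sect}. Expanding the product and applying it to $F$ gives
\[
F(t_1,\dots,t_n)=\sum_{D\subseteq L}(\partial_{\word(D)}F)(0)\prod_{(i,j)\in D}2^{-\delta_{ij}}(t_i+t_j).
\]
By \eqref{coeff-eq} and Proposition~\ref{read-prop}, the coefficient $(\partial_{\word(D)}F)(0)$ is $1$ if $D$ lies in $\ID(y)$ (respectively, $\FD(z)$), and is $0$ otherwise. As $t_1,\dots,t_n$ were arbitrary, the theorem follows.
\end{proof}

\begin{ex}
For $n=4$, the right side of \eqref{triangle-eq} is $\ev0\,h_1(t_1)h_3(t_2)h_2(t_2+t_1)h_3(t_3+t_1)$. The set $\iR^\fpf(4321)=\{21,23\}$ contains only one subword of $1323$, namely $23$. Hence $\iS^\fpf_{4321}=(x_2+x_1)(x_3+x_1)$. For general $n$, the only reduced pipe dream for $n\cdots321$ is $\Delta$, so Wyser and Yong's product formulas are consequences of the proof.
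\end{ex}

\section{Future directions}\label{future-sect}

The exchange rule has a $K$-theoretic form, in which $\partial_k$ is replaced by $\pi_k=(1+\beta x_k)\partial_k$ and $p-q$ by $(p-q)/(1+\beta q)$. With $\bar t=-t/(1+\beta t)$ in place of $-t$, the unshuffle produces the weights $t_i+t_j+\beta t_it_j$ that appear in \cite[Thm.~4.5]{MP}. This step is valid for every polynomial. In particular it applies to the orthogonal Grothendieck polynomials $\mathfrak G^{\mathsf O}_y$, for which a general formula in terms of classical pipe dreams is still missing \cite{MMY}. Such a formula would follow from an analogue of Proposition~\ref{point-prop}.

\begin{problem}
Evaluate the polynomials $\pi_{a_1}\cdots\pi_{a_l}\mathfrak G^{\mathsf O}_y$ at $(t_1,\bar t_1,t_2,\bar t_2,\dots)$.
\end{problem}

\end{document}
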